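\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{ques}[theorem]{Question}
\newtheorem{Maintheorem}{Theorem}
\renewcommand{\theMaintheorem}{\Alph{Maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\tD}{\widetilde{D}}

\begin{document}
\title[Infinite product sets in amenable groups]{Infinite product sets of every length in amenable groups and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a countably infinite amenable group with finitely many irreducible unitary representations in each finite dimension. We show that every set of positive upper density along a two-sided F{\o}lner sequence contains a product $B_1\cdots B_k$ of infinite sets, for every $k$. This answers a question of Ackelsberg, Jamneshan and Shalom for a class containing all infinite amenable groups that are simple, or finitely generated and torsion. As an application, the colouring form of the question is settled for all infinite amenable groups. We also determine the groups in which positive density along a one-sided F{\o}lner sequence forces a product of two infinite sets.
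\end{abstract}

\maketitle

\section{Introduction}
This section recalls the history of the problem and presents our results.

\subsection{Infinite product sets}\

Erd\H{o}s conjectured that a set of integers of positive density contains a sumset $B+C$ with $B$ and $C$ infinite. Moreira, Richter and Robertson \cite{MRR} proved this, and Host \cite{Ho} gave a shorter ergodic proof. The result of \cite{MRR} does not need commutativity.

\begin{theorem}[{\cite[Theorem 1.3]{MRR}}]\label{MRR}
Let $G$ be a countably infinite amenable group. If $A\subseteq G$ has positive upper density along a two-sided F{\o}lner sequence, then $BC\subseteq A$ for some infinite $B,C\subseteq G$.
\end{theorem}

For the integers, Kra, Moreira, Richter and Robertson \cite{KMRR1} obtained $B_1+\cdots+B_k$ for every $k$, using the cubic measures and the structure theorem of Host and Kra \cite{HK}. This was recently extended to all countably infinite abelian groups by Ackelsberg, Jamneshan and Shalom \cite{AJS} and, independently, by Li and Su \cite{LS}. Charamaras and Mountakis \cite{CM} found the ordered configuration $\{tb_ib_j:i<j\}$ in several classes of non-abelian groups. The following is \cite[Question 1.2]{AJS}. Its case $k=3$ is \cite[Question 5.19]{KMRR2}.

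\begin{ques}\label{Q}
Let $G$ and $A$ be as in Theorem \ref{MRR} and let $k\in\mathbb N$. Are there infinite sets $B_1,\ldots,B_k\subseteq G$ with $B_1\cdots B_k\subseteq A$?
\end{ques}

We know of no earlier result covering every $k$ in a group that is not virtually abelian. Call a group \emph{rigid} if for each $n\in\mathbb N$ it has finitely many irreducible unitary representations of dimension $n$, up to equivalence. Our main result is:

\begin{Maintheorem}\label{A}
Let $G$ be a countably infinite rigid amenable group, and let $A\subseteq G$ have positive upper density along a two-sided F{\o}lner sequence. Then for every $k\in\mathbb N$ there are infinite sets $B_1,\ldots,B_k\subseteq G$ with $B_1\cdots B_k\subseteq A$.
\end{Maintheorem}

The theorem applies to every countably infinite simple amenable group, and to every infinite finitely generated amenable group in which no subgroup of finite index maps onto $\mathbb Z$ (Lemma \ref{examples}). Examples are the finitary alternating group and the Grigorchuk group. We do not settle Question \ref{Q} in full. The Heisenberg and lamplighter groups, for instance, are not rigid, and Remark \ref{limit} shows where our argument stops.

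The plan of the proof has some resemblance to the work of Qiu and Yu \cite{QY} on saturation along cubes. They carry a set of positive measure through their induction instead of a single configuration, create one new direction at a time by ergodicity, and control the remaining vertices by positivity for cubic measures. Our induction also carries a set of positive measure. The difficulty here is that the $k$ factors of a product can tend to infinity in $k!$ orders, and without commutativity these orders have different statistics. We place all the orders on one probability space and split one factor into two. Ergodic averaging creates the new factor, and its possible positions in an order become vertices of a cube of positive measure. No result of \cite{QY} is needed.

\subsection{Applications}\

In an abelian group, Hindman's theorem gives a monochromatic set $B_1\cdots B_k$ for any finite colouring. In a general group it gives only products taken in increasing order, and these need not contain a set $BC$ \cite[Section 5.4]{KMRR2}. Theorem \ref{A} supplies the missing cases, so no rigidity is assumed in the next result.

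\begin{Maintheorem}\label{B}
For every finite colouring of an infinite amenable group $G$ and every $k\in\mathbb N$, there are infinite sets $B_1,\ldots,B_k\subseteq G$ such that $B_1\cdots B_k$ is monochromatic.
\end{Maintheorem}

It is also asked in \cite{AJS}, following \cite[Question 5.20]{KMRR2}, what happens for one-sided F{\o}lner sequences. Counterexamples for certain shifted ordered products are given in \cite{CM}. For two factors we give a complete answer by a separate, elementary argument. The \emph{FC-centre} of $G$ is the subgroup of elements with finitely many conjugates.

\begin{Maintheorem}\label{C}
For a countably infinite amenable group $G$ the following are equivalent.
\begin{enumerate}
\item The FC-centre of $G$ has finite index.
\item Every set of positive upper density along a left F{\o}lner sequence contains a product of two infinite sets.
\item Every set of density one along a left F{\o}lner sequence contains a product of two infinite sets.
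\end{enumerate}
\end{Maintheorem}

In particular, ``two-sided'' cannot be dropped from Theorem \ref{A}.

\medskip

Section 2 contains the independence lemmas and constructs the probability space of orders. Theorem \ref{A} is proved in Section 3, and Theorems \ref{B} and \ref{C} in Section 4.

\section{Preliminaries}
Throughout Sections 2 and 3, $G$ is a countably infinite rigid amenable group and $m$ is a two-sided invariant mean on $G$. We write $m_g$ for the mean in the variable $g$. Let $\kappa:G\to K$ be the Bohr compactification. By rigidity $K$ is metrizable.

\subsection{Probability algebras}\

An \emph{algebra} is the space $L^\infty$ of a probability space, not necessarily separable. Subalgebras correspond to sub-$\sigma$-algebras, and embeddings preserve the integral. We write $Q\vee R$ for the algebra generated by $Q$ and $R$, and we use the same symbol for a random variable and the algebra it generates.

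The notation $Q\perp_S R$ means that $Q$ and $R$ are conditionally independent given $S$. We use without comment the chain rule
\[
Q\perp_S (R\vee R')\quad\Longleftrightarrow\quad Q\perp_S R\ \text{ and }\ Q\perp_{S\vee R}R'.
\]
To \emph{glue} two algebras along a common subalgebra is to form their relatively independent product over it.

\subsection{Mean powers and ultrapowers}\

Let $P$ be an algebra. The bounded families $(F_g)_{g\in G}$ in $P$, with the integral $m_g\int F_g$, generate an algebra $P^*$ in which they are $L^2$-dense. It contains $P$ as the constant families. If $Q\subseteq P$, then $Q^*\subseteq P^*$ and
\[
\E\big((F_g)_g\mid Q^*\big)=\big(\E(F_g\mid Q)\big)_g,\qquad Q^*\perp_Q P.
\]
Replacing $(G,m)$ by $\mathbb N$ with a fixed non-principal ultrafilter gives the \emph{ultrapower} $P^\sharp$, which has the same properties. Independence arguments of the following kind are familiar from hypergraph limits \cite{ES}.

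\begin{lemma}\label{ind}
Let $Q,R\subseteq P$ and $S\subseteq Q\cap R$ satisfy $Q\perp_S R$.
\begin{enumerate}
\item One has $Q^*\perp_{S^*\vee Q}(R^*\vee P)$.
\item Suppose also that $N\subseteq P$, $C\subseteq Q\cap N$, $N_0\subseteq R$ and $C_0\subseteq S\cap C\cap N_0$ satisfy
\[
Q\perp_{C_0}N_0\quad\text{and}\quad \E(N\mid Q\vee R)\subseteq C\vee N_0.
\]
Then $Q^*\perp_{S^*\vee C^*\vee Q}(R^*\vee N^*\vee P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $F\in Q^*$ be orthogonal to $S^*\vee Q$. We must show that $\int FUW=0$ for $U\in R^*$ and $W\in P$. Since $FU\in(Q\vee R)^*$, we may replace $W$ by $\E(W\mid Q\vee R)$, and then by a product of an element of $Q$ and an element of $R$. Absorbing these in $F$ and $U$, we may take $W=1$. The integral then vanishes because $\E(U\mid Q^*)\in S^*$.

(2) First let $F\in Q$, $U\in R$ and $U'\in N$ with $|U|,|U'|\leqslant1$. In $\int FUU'$ we may replace $U'$ by $\E(U'\mid Q\vee R)\in C\vee N_0$, and then $U$ by $\E(U\mid Q\vee N_0)\in S\vee N_0$. These two functions depend on $N_0$ through a single real random variable. As $Q\perp_{C_0}N_0$, this variable can be realized as a function of $C_0$ and of a uniform variable on $[0,1]$ independent of $Q$. Fixing a suitable value of the uniform variable gives $u\in S$ and $u'\in C$, bounded by $1$, with $|\int FUU'|\leqslant|\int Fuu'|$.

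Apply this for each $g\in G$ and use density. For $F\in Q^*$, and for $U\in R^*$ and $U'\in N^*$ bounded by $1$, we get
\[
\Big|\int FUU'\Big|\leqslant\sup\Big\{\Big|\int Fuu'\Big|:u\in S^*,\ u'\in C^*,\ |u|,|u'|\leqslant1\Big\}.
\]
A further factor $W\in P$ is absorbed as in (1).
\end{proof}

\subsection{Invariant functions}\

An \emph{action} on $P$ is a family of automorphisms $(T_g)_{g\in G}$ with $T_hT_g=T_{gh}$. Let $I(P)$ be the algebra of invariant functions. The weak means of $T_gF$ and of $T_{g^{-1}}F$ both equal $\E(F\mid I(P))$. For an invariant subalgebra $Q$ and any $C\subseteq I(P)$,
\begin{equation}\label{invfacts}
\E(I(P)\mid Q)\subseteq I(Q),\qquad I(Q\vee C)=I(Q)\vee C.
\end{equation}

For invariant algebras $S\subseteq Q$, let $\cK(Q|S)$ be the algebra generated by the invariant $S$-submodules of $L^2(Q)$ of finite rank.

\begin{theorem}[Furstenberg \cite{Fu}, Zimmer \cite{Zi}]\label{FZ}
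Let $Q,R$ and $S\subseteq Q\cap R$ be invariant, with $Q\perp_SR$. Then $I(Q\vee R)\subseteq\cK(Q|S)\vee\cK(R|S)$.
\end{theorem}

Neither separability nor ergodicity is needed here. A given invariant function lives on separable invariant subalgebras. There it is the kernel of an equivariant field of Hilbert--Schmidt operators over $S$, whose singular subspaces are invariant modules of finite rank.

We call an algebra with an action \emph{rich} if it is isomorphic to the ultrapower of an algebra that contains a free action. Passing to rich extensions plays the role that sated extensions play in Austin's work \cite{Au}. A $K$-valued random variable $\theta$ is \emph{equivariant} if $T_g\theta=\kappa(g)\theta$ for all $g$. It is then Haar distributed and independent of the invariant functions.

\begin{lemma}\label{compact}
Let $S\subseteq Q$ be invariant algebras.
\begin{enumerate}
\item If $S$ is rich, then $\cK(Q|S)=S\vee I(Q)$.
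\item If $S\subseteq I(Q)$ and $Q$ contains an equivariant $\theta$, then $\cK(Q|S)=\theta\vee I(Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inclusions $\supseteq$ are clear. Take an invariant module of finite rank. Over the invariant set where its rank is $n$, it has a conditionally orthonormal basis $F$, written as a column, and $T_gF=c_gF$ for a $U(n)$-valued cocycle $c$ over $S$. Extend $c$ trivially outside that set.

(1) The cocycle is defined on a separable invariant subalgebra of $S$ on which the action is free. By the Ornstein--Weiss theorem \cite{OW}, the orbit relation is an increasing union of finite equivalence relations. On each of them $c$ is a coboundary. So there are $U(n)$-valued $u_j$ over $S$ with $\|T_gu_j-c_gu_j\|_2\to0$ for every $g$. Since $S$ is an ultrapower, a diagonal choice of representatives gives $u$ with $T_gu=c_gu$ for all $g$. Then $u^{-1}F$ is invariant.

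(2) Here $c$ is a measurable family of homomorphisms $G\to U(n)$. By rigidity they lie in finitely many conjugacy classes. After a finite partition in $S$ and a measurable change of basis, $c_g=\pi(\kappa(g))$ for a fixed representation $\pi$ of $K$. Then $\pi(\theta)^{-1}F$ is invariant.
\end{proof}

\begin{lemma}\label{inv}
Let $Q,R\subseteq P$ and $S\subseteq Q\cap R$ be invariant, with $Q\perp_SR$. Assume one of the following:
\begin{enumerate}
\item[(i)] $S$ is rich;
\item[(ii)] $R\subseteq I(P)$;
\item[(iii)] $S\subseteq I(P)$, and $Q,R$ contain equivariant variables $\theta,\theta'$ respectively.
\end{enumerate}
Then $Q^*\perp_{S^*\vee I(Q)^*\vee Q}(R^*\vee I(P)^*\vee P)$.
\end{lemma}

\begin{proof}
In cases (i) and (ii) we have $I(Q\vee R)=I(Q)\vee I(R)$, by Theorem \ref{FZ}, Lemma \ref{compact}(1) and \eqref{invfacts}. Also $\E(I(R)\mid Q)=\E(I(R)\mid S)\subseteq I(S)$. So Lemma \ref{ind}(2) applies with
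\[
(N,C,N_0,C_0)=(I(P),I(Q),I(R),I(S)).
\]

In case (iii), $\theta$, $\theta'$ and $\iota=I(Q)\vee I(R)$ are independent. Theorem \ref{FZ} and Lemma \ref{compact}(2) give $I(Q\vee R)=\theta^{-1}\theta'\vee\iota$. Let $U\in R$ and $U'\in I(P)$ be bounded by $1$. Write
\[
\E(U\mid\theta'\vee I(R))=u(\theta',\iota),\qquad \E(U'\mid Q\vee R)=u'(\theta^{-1}\theta',\iota).
\]
Then
\[
\E(UU'\mid Q)=\E(H\mid Q),\qquad H=\int_Ku(z,\iota)\,u'(\theta^{-1}z,\iota)\,\mathrm dz.
\]
For fixed $\iota$, $H$ is a convolution of two functions bounded by $1$. By Plancherel's formula, as in \cite{Go}, its component in the irreducible representations of dimension greater than $n$ has norm at most $n^{-1/2}$. Only finitely many irreducible representations remain. Hence $\E(UU'\mid Q)$ is within $n^{-1/2}$ in $L^2$ of a sum $\sum_j\varphi_j(\theta)w_j$. Here the $\varphi_j$ form a finite set depending only on $n$, and the $w_j\in I(Q)$ are bounded in terms of $n$.

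Applying this for each $g\in G$ shows that $\E(UU'\mid Q^*)\in Q\vee I(Q)^*$ for $U\in R^*$ and $U'\in I(P)^*$. We conclude as in Lemma \ref{ind}(1).
\end{proof}

\begin{lemma}\label{transport}
Let $S\subseteq Q$ be invariant. Let $\lambda:Q\to Q^*$ be either of the embeddings $F\mapsto(T_gF)_g$ and $F\mapsto(T_{g^{-1}}F)_g$. Then $\lambda$ is the identity on $I(Q)$, and
\[
\lambda(Q)\perp_{\lambda(\cK(Q|S))}(S^*\vee Q).
\]
\end{lemma}

\begin{proof}
The first assertion is clear. The relation $T_gF=c_gF$ gives $\lambda(\cK(Q|S))\subseteq S^*\vee Q$. Let $F,W\in Q$ be real, with $F$ orthogonal to $\cK(Q|S)$. By Theorem \ref{FZ}, $F\otimes F$ is orthogonal to the invariant functions of the relative square of $Q$ over $S$. Therefore
\[
m_g\|\E(W\cdot T_{g^{\pm1}}F\mid S)\|_2^2=m_g\int (W\otimes W)\,T_{g^{\pm1}}(F\otimes F)=0.
\]
So $\int\lambda(F)UW=0$ for all $U\in S^*$.
\end{proof}

\subsection{Plays}\

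Let $\cP$ be a finite set of \emph{players}, and write $\hat\imath=\cP\setminus\{i\}$. Informally, each player holds a random ultrafilter with distribution $m$ and is asked in turn for limits along it. A question may depend on what the other players have answered.

A \emph{play} is a finite sequence of families of algebras $(Z_t^J)_{J\subseteq\cP}$, increasing in $t$ and in $J$, which starts from the trivial family. We write $Z_t=Z_t^\cP$. An increasing subfamily $(Q_t^J)$ is \emph{causal} if
\[
Q_{t+1}^J\perp_{Q_t^J}Z_t\qquad\text{for all $t$ and $J$.}
\]
The family $(Z_t^J)$ itself must be causal. Each step is either an \emph{auxiliary step}, which is any enlargement with this property, or a \emph{turn} of a player $i$, defined as follows.

Let $P=Z_t^{\hat\imath}$. Let $R$ be the corresponding algebra at the previous turn of $i$, when an embedding $a_i:R^*\to Z_t$ was constructed. By causality $a_i(R^*)\perp_RP$, so $R^*\vee P$ is a common subalgebra of $P^*$ and $Z_t$. Glue $P^*$ to $Z_t$ along it; at the first turn of $i$, glue along $P$. This extends $a_i$ to $P^*$. Put
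\[
Z_{t+1}^J=Z_t^J\vee a_i\big((Z_t^{J\setminus i})^*\big)\quad\text{if }i\in J,
\]
and $Z_{t+1}^J=Z_t^J$ otherwise.

By Lemma \ref{ind}(1), for $Q\subseteq P$ and $S\subseteq Q\cap R$,
\begin{equation}\label{turn}
Q\perp_SR\quad\Longrightarrow\quad a_i(Q^*)\perp_{a_i(S^*)\vee Q}Z_t.
\end{equation}
At a first turn one has simply $a_i(Q^*)\perp_QZ_t$. In particular, a turn preserves causality. More generally, independence from $M\vee R^*\vee P$ inside $P^*$ yields independence from $a_i(M)\vee Z_t$, and this is how we apply Lemmas \ref{ind} and \ref{inv}.

A play is \emph{complete} if its turns can be cut into $|\cP|$ consecutive blocks, each containing every player. In a complete play the algebras
\[
\Omega^\emptyset=\mathbb C,\qquad \Omega^J=\bigvee_{i\in J}a_i\big((\Omega^{J\setminus i})^*\big)
\]
are defined for all $J$, since $\Omega^J$ is available after $|J|$ blocks.

\begin{prop}\label{unique}
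Up to isomorphism, the algebras $\Omega^J$ and the restrictions of the $a_i$ to $(\Omega^{\hat\imath})^*$ do not depend on the complete play.
\end{prop}

\begin{proof}
Let $(\Omega_t^J)$ be the subfamily obtained from the trivial family by applying only the turns. By \eqref{turn} and induction, it is causal and is itself the play with the same turns and no auxiliary steps. So it suffices to compare two plays without auxiliary steps.

Regard a turn of $i$ as a list of \emph{questions} $Q=\Omega_t^J$, $J\subseteq\hat\imath$, with \emph{answers} $a_i(Q^*)$. Each question is generated by specified earlier answers. Consider any list in which every question follows those whose answers generate it. To process a question $Q$ to $i$, let $R$ be the join of the earlier questions to $i$, and glue $(R\vee Q)^*$ along $R^*\vee Q$. This is possible precisely when $a_i(R^*)\perp_RQ$. For the first question to $i$, the algebras $R$ and $R^*$ are omitted and there is no condition.

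Let $Q,Q'$ be consecutive questions, the second of which does not use the answer to the first. Exchanging them changes neither the possibility of processing nor the result. For different players, both gluings are along subalgebras that were present beforehand. For the same player, either order is possible precisely when $a_i(R^*)\perp_R(Q\vee Q')$, and either order glues $(R\vee Q\vee Q')^*$ along $R^*\vee Q\vee Q'$.

Now list the questions of the first play, followed by those of the second. By completeness the second part adds nothing, since its questions to $i$ lie in $\Omega^{\hat\imath}$. Successive exchanges move the second part to the front, and then the first part adds nothing. The two plays thus give the same result.
\end{proof}

By \eqref{turn}, a play restricts to a play for any subset of the players. So $\Omega^J$ does not depend on $\cP\supseteq J$ either.

For a bounded function $h$ on $G^J$ and an ordering $\sigma=(i_1,\ldots,i_r)$ of $J$, define $h[\sigma]\in\Omega^J$ recursively by $h[\emptyset]=h$ and
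\[
h[i_1,\ldots,i_r]=a_{i_1}\Big(\big(h|_{x_{i_1}=g}[i_2,\ldots,i_r]\big)_{g\in G}\Big).
\]
This is the iterated limit of $h$ with $i_1$ outermost. The map $h\mapsto h[\sigma]$ is a homomorphism, and a variable on which $h$ does not depend may be deleted from $\sigma$. For $\Sigma\subseteq G^\cP$, put
\[
E_\Sigma=\prod_\sigma\mathbf 1_\Sigma[\sigma],\qquad p(\Sigma)=\int E_\Sigma,
\]
where $\sigma$ runs over all orderings of $\cP$.

\section{Proof of Theorem \ref{A}}

\subsection{An intermediate proposition}\

The theorem follows quickly from the next statement, whose proof occupies the rest of the section.

\begin{prop}\label{split}
Let $V$ be a finite set and let $\Sigma\subseteq G\times G^V$ satisfy $p(\Sigma)>0$. Put
\[
\Sigma'=\{(x,y,z)\in G\times G\times G^V:(xy,z)\in\Sigma\}.
\]
Then $p(\Sigma')>0$.
\end{prop}

The deduction uses a form of Bergelson's intersectivity argument \cite{Be}; compare the Erd\H{o}s cubes of \cite{KMRR1}.

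\begin{proof}[Proof of Theorem \ref{A} assuming Proposition \ref{split}]
A limit of averages along the F{\o}lner sequence gives a two-sided invariant mean $m$ with $p(A)=m(A)>0$. Applying the proposition $k-1$ times, we get $p(\Sigma_0)>0$ for
\[
\Sigma_0=\{x\in G^k:x_1\cdots x_k\in A\}.
\]
For $\Sigma\subseteq G^k$, let $\Sigma^{i,g}$ be the set of $x\in\Sigma$ that remain in $\Sigma$ when $x_i$ is replaced by $g$.

\medskip
\noindent{\bf Claim:} If $p(\Sigma)>0$, then for each $i$ there are infinitely many $g$ with $p(\Sigma^{i,g})>0$.
\medskip

Let $\Sigma_g\subseteq G^{\hat\imath}$ be the section of $\Sigma$ at $x_i=g$, and put $W=\E(E_\Sigma\mid\Omega^{\hat\imath})$. Then $p(\Sigma^{i,g})=\int E_\Sigma E_{\Sigma_g}=\int WE_{\Sigma_g}$. The function $a_i((E_{\Sigma_g})_g)$ is the product of the $\mathbf 1_\Sigma[\sigma]$ over the orderings that begin with $i$, so it is at least $E_\Sigma$. Hence
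\[
m_g\,p(\Sigma^{i,g})\geqslant\int WE_\Sigma=\int W^2>0.
\]
Finite sets have mean zero, so the claim follows.

Starting from $\Sigma_0$, apply the claim for $i=1,\ldots,k$ cyclically, always with a new element $g$. Let $B_i$ be the infinite set of elements chosen for $i$. At each stage the current set is non-empty. Each of its points remains in $\Sigma_0$ when any of its coordinates are replaced by elements already chosen for them. Therefore $B_1\times\cdots\times B_k\subseteq\Sigma_0$.
\end{proof}

\subsection{A play adapted to the splitting}\

We may assume $V\neq\emptyset$, by adding a variable on which $\Sigma$ does not depend. Let $\cP=\{b,c\}\cup V$, where $b$ and $c$ correspond to the variables $x$ and $y$. For $J\subseteq V$ write
\[
O^J=Z^J,\qquad D^J=Z^{J\cup\{c\}},\qquad\tD^J=Z^{J\cup\{b\}}.
\]
For families indexed by subsets of $V$, we omit the superscript when $J=V$.

To \emph{enrich} $D$ is the following auxiliary step: glue $D^\sharp$ to $Z$ along $D$, and adjoin $(D^J)^\sharp$ to $Z^{J\cup\{c\}}$ and $Z^{J\cup\{b,c\}}$. Enriching $\tD$ is defined in the same way.

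The play begins with a complete play for $V$. We give the resulting state the index $-1$; the algebras $O^J$ never change again. We continue with
\[
\text{turn of }b,\quad\text{enrich }\tD,\quad\text{turn of }c,\quad\text{enrich }D,\quad\text{turn of }b,
\]
and give the resulting state the index $0$. From now on the index counts \emph{rounds}. Round $t$, for $0\leqslant t<\ell$, leads from state $t$ to state $t+1$ and consists of
\[
\text{turn of }v_t,\quad\text{enrich }D,\quad\text{enrich }\tD,\quad\text{turn of }b,\quad\text{turn of }c.
\]
Here $v_t$ runs cyclically through $V$, $2|V|+2$ times, so the play is complete. The last two turns of a round do not change $D$ or $\tD$.

Every step is canonical, so the substitutions $(x,y)\mapsto(xh^{-1},hy)$ induce an action on the play. It is trivial on $O$, acts coordinatewise on ultrapowers and on the answers of the players in $V$, and satisfies
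\[
T_ha_b\big((F_g)_g\big)=a_b\big((T_hF_{gh^{-1}})_g\big),\qquad T_ha_c\big((F_g)_g\big)=a_c\big((T_hF_{hg})_g\big).
\]
Put $\theta_b=a_b(\kappa)$, $\theta_c=a_c(\kappa)$ and $\tau=\theta_b\theta_c$. Then $\theta_c$ and $\theta_b^{-1}$ are equivariant. Translations act freely on $\mathbb C^*$, since for $h\neq e$ one can partition $G$ into three sets, each disjoint from its translate by $h$. Hence $D_t^J$ and $\tD_t^J$ are rich for $t\geqslant0$.

Define embeddings $\lambda:D_t\to Z_t$ and $\rho:\tD_t\to Z_t$ by
\[
\lambda(F)=a_b\big((T_gF)_g\big),\qquad\rho(F)=a_c\big((T_{g^{-1}}F)_g\big).
\]
They are consistent in $t$, take values in $I(Z_t)$ and fix invariant functions. Moreover $\lambda(\theta_c)=\rho(\theta_b)=\tau$.

When a round $t$ and a set $J\subseteq V$ are fixed, we write $v=v_t$ and let $s$ be the previous round of $v$, or $s=-1$ if there is none. We put $P=Z_t^{\hat v}$ and $R=Z_s^{\hat v}$. For a family $Q$, put
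\[
Q^\circ=a_v\big((Q_t^{J\setminus v})^*\big)\ \text{ if }v\in J,\qquad Q^\circ=\mathbb C\ \text{ otherwise}.
\]
This applies in particular to the families $I(D)=(I(D_t^J))$ and $I(\tD)$.

\begin{lemma}\label{rules}
Let $M=Z_t\vee a_v(I(P)^*)$. Then
\begin{align}
\lambda(D_{t+1}^J)&\perp_{\lambda(D_t^J)\vee I(D)^\circ}M,\label{ruleL}\\
\rho(\tD_{t+1}^J)&\perp_{\rho(\tD_t^J)\vee I(\tD)^\circ}\big(M\vee\lambda(D_{t+1})\big).\label{ruleR}
\end{align}
\end{lemma}

\begin{proof}
{\bf Claim 1:} $\tD_t^J\perp_{\tD_r^J}(Z_r\vee D_t)$ for $-1\leqslant r<t$ and all $J$.

For $t=0$ this follows from $D_0\perp_O\tD_0$ and $\tD_0^J\perp_{O^J}O$, which are instances of causality. Assume the claim for $t$. If $v\in J$, apply Lemma \ref{ind}(1) to the triple
\begin{equation}\label{triple}
\tD_t^{J\setminus v},\qquad R\vee D_t^{V\setminus v},\qquad\tD_s^{J\setminus v}
\end{equation}
in place of $Q,R,S$. This gives $\tD^\circ\perp_{\tD_t^J}\big(Z_t\vee a_v((D_t^{V\setminus v})^*)\big)$, which is trivial if $v\notin J$. The two enrichments are glued along $D$ and $\tD$ respectively, so $\tD_{t+1}^J\perp_{\tD_t^J}(Z_t\vee D_{t+1})$. Together with $D_{t+1}\perp_{D_t}Z_t$ and the claim for $t$, this gives the claim for $t+1$.

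\medskip
\noindent{\bf Claim 2:} $D_{t+1}^J\perp_{D_t^J\vee I(D)^\circ}M$ and $\tD_{t+1}^J\perp_{\tD_t^J\vee I(\tD)^\circ}(M\vee D_{t+1})$.

As in Claim 1, it suffices to prove this before the enrichments and for $v\in J$. For the first statement apply Lemma \ref{inv} to $D_t^{J\setminus v}$, $R$ and $D_s^{J\setminus v}$. Hypothesis (i) holds if $s\geqslant0$, and (ii) holds if $s=-1$. For the second statement apply it to the triple \eqref{triple}, as Claim 1 permits. Now (i) holds if $s\geqslant0$, and (iii) holds if $s=-1$.

\medskip

By \eqref{invfacts}, Claim 2 implies
\begin{equation}\label{invrule}
\begin{split}
I(D_{t+1}^J)&\perp_{I(D_t^J)\vee I(D)^\circ}M,\\
I(\tD_{t+1}^J)&\perp_{I(\tD_t^J)\vee I(\tD)^\circ}(M\vee D_{t+1}).
\end{split}
\end{equation}
Next use \eqref{turn} for the turn of $b$, followed by Lemmas \ref{transport} and \ref{compact}(1) with $S=D_t^J$. They show that $\lambda(D_{t+1}^J)$ is independent of everything constructed before that turn, given $\lambda(D_t^J)\vee I(D_{t+1}^J)$. Likewise $\rho(\tD_{t+1}^J)$ is independent of everything constructed before the turn of $c$, given $\rho(\tD_t^J)\vee I(\tD_{t+1}^J)$. The first of these facts, with $J=V$, allows us to adjoin $\lambda(D_{t+1})$ to $M\vee D_{t+1}$ in \eqref{invrule}. Successive conditioning now gives \eqref{ruleL} and \eqref{ruleR}.
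\end{proof}

We define three families, all equal to $O^J$ in state $-1$, by
\begin{align*}
\cL_0^J&=\lambda(D_0^J),&\cL_{t+1}^J&=\cL_t^J\vee\cL^\circ\vee\lambda(D_{t+1}^J),\\
\cR_0^J&=\rho(\tD_0^J),&\cR_{t+1}^J&=\cR_t^J\vee\cR^\circ\vee\rho(\tD_{t+1}^J),\\
\cB_0^J&=O^J\vee\tau,&\cB_{t+1}^J&=\cB_t^J\vee\cB^\circ.
\end{align*}
They consist of invariant functions, and $\cB_t^J\subseteq\cL_t^J\cap\cR_t^J$. The family $\cL$ will contain the limits of $\mathbf 1_{\Sigma'}$ in which $b$ precedes $c$, and $\cR$ those in which $c$ precedes $b$.

The three families are causal. For the passage from state $-1$ to state $0$, this follows from the causality of the play. If $\cL$ is causal up to state $t$, then \eqref{turn} gives, for $v\in J$,
\begin{equation}\label{rule0}
\cL^\circ\perp_{a_v((\cL_s^{J\setminus v})^*)\vee\cL_t^{J\setminus v}}Z_t.
\end{equation}
Since $I(D)^\circ\subseteq\cL^\circ\subseteq M$, \eqref{ruleL} completes the induction. The arguments for $\cR$ and $\cB$ are the same.

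\subsection{A key proposition}\

Suppose for a moment that $V=\{v\}$. The player $v$ can answer a question about $D$ before $\lambda$ is applied, or the corresponding question about $\lambda(D)$ afterwards. These give the orderings $(b,v,c)$ and $(v,b,c)$. We show that the two answers are exchangeable copies of each other. With several players, the choices for the different $v$ are the vertices of a cube.

\begin{prop}\label{cube}
There are an algebra $W\supseteq\cL_\ell$ and embeddings $X_n:D_\ell\to W$, $n\in\{0,1\}^V$, with the following properties.
\begin{enumerate}
\item $X_n=\lambda$ on $D_0$, and also on $D_\ell^J$ if $n_v=1$ for all $v\in J$.
\item Let $v=v_t$ and $n_v=0$. If $(F_g)_g$ is a bounded family in $D_t^{V\setminus v}$ with all $X_n(F_g)\in\cL_t^{V\setminus v}$, then $X_n(a_v((F_g)_g))=a_v((X_n(F_g))_g)$.
\item For every non-negative $F\in D_\ell$,
\[
\int\prod_{n\in\{0,1\}^V}X_n(F)\geqslant\Big(\int F\Big)^{2^{|V|}}.
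\]
\end{enumerate}
The same holds with $\cR,\tD,\rho$ in place of $\cL,D,\lambda$.
\end{prop}

\begin{proof}
{\bf Step 1: duplicating the players.}
We construct a causal family $(W_t^J)_{J\subseteq V}$ with an action, in which each $v$ has answer maps $a_{v,j}$, $j\geqslant0$, that agree on invariant questions. Start with $W_{-1}^J=O^J$, with $a_{v,j}=a_v$ there, and with $W_0^J=D_0^J$.

In round $t$ let $P=W_t^{V\setminus v}$ and $R=W_s^{V\setminus v}$. The maps $a_{v,j}$ are defined on $R^*$ and agree on $I(R)^*$. Causality gives $a_{v,j}(R^*)\perp_RP$. First glue $I(P)^*$ to $W_t$ along $I(R)^*\vee I(P)$. Since $I(P)\perp_{I(R)}R$, Lemma \ref{ind}(1) shows that $a_{v,j}(R^*)\vee I(P)^*\vee P$ is then a copy of the subalgebra $R^*\vee I(P)^*\vee P$ of $P^*$. For each $j$, independently, glue a copy of $P^*$ along it. This extends $a_{v,j}$ to $P^*$. Each single $a_{v,j}$ is obtained as in an ordinary turn, so it satisfies \eqref{turn}.

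Let $Q\subseteq P$ and $S\subseteq Q\cap R$ be invariant, with $Q\perp_SR$, and suppose that $S$ is rich or $s=-1$. By Lemma \ref{inv},
\begin{equation}\label{dup}
a_{v,j}(Q^*)\perp_{a_{v,j}(S^*)\vee I(Q)^*\vee Q}\Big(W_t\vee\bigvee_{j'\neq j}a_{v,j'}(P^*)\Big).
\end{equation}
Also $I(Q)\perp_{I(S)}I(R)$, so $I(Q)^*\perp_{I(S)^*\vee I(Q)}W_t$ by Lemma \ref{ind}(1).

For $J\ni v$, adjoin all the algebras $a_{v,j}((W_t^{J\setminus v})^*)$ to $W_t^J$. The two preceding relations, with $Q=W_t^{J\setminus v}$ and $S=W_s^{J\setminus v}$, show that this enlargement is causal. Then replace every algebra of the family by its ultrapower. This second enlargement is causal too, and it produces rich algebras $W_{t+1}^J$.

\medskip
\noindent{\bf Step 2: the vertices.}
For $n\in\{0,1,2,\ldots\}^V$ we define equivariant embeddings $X_n:D_t\to W_t$ such that the algebras $X_n(D_t^J)\subseteq W_t^J$ form a causal family. On $D_0$ let $X_n$ be the identity. In round $t$ put
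\[
X_n\big(a_v((F_g)_g)\big)=a_{v,n_v}\big((X_n(F_g))_g\big).
\]
By \eqref{turn}, used on both sides, this extends $X_n$ to an embedding and preserves causality. Then pass to ultrapowers. The restriction of $X_n$ to $D_t^J$ depends only on $(n_v)_{v\in J}$.

The construction is symmetric in the duplicates of each player. Hence, for $F\in D_\ell$, the law of the array $(X_n(F))_n$ is unchanged when the values of any one coordinate $n_v$ are permuted. For a non-negative function $f$ on $\{1,\ldots,N\}^V$, the Cauchy--Schwarz inequality applied once in each coordinate gives
\[
\mathop{\mathrm{avg}}_{n^0,n^1}\ \prod_{\epsilon\in\{0,1\}^V}f\big((n_v^{\epsilon_v})_{v\in V}\big)\geqslant\Big(\mathop{\mathrm{avg}}_nf(n)\Big)^{2^{|V|}}.
\]
Apply this pointwise to $f(n)=X_n(F)$, integrate, and use Jensen's inequality. As $N\to\infty$, the proportion of pairs with $n_v^0=n_v^1$ for some $v$ tends to zero. This proves (3).

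\medskip
\noindent{\bf Step 3: identification with $\cL$.}
Write $\mathbf 1=(1,\ldots,1)$. Define a family $\widehat\cL$ in $W$ by the recursion that defines $\cL$, with $X_{\mathbf 1}$ in place of $\lambda$ and $a_{v,0}$ in place of $a_v$.

If the $F_g$ are invariant, then $\lambda(a_v((F_g)_g))=a_v((\lambda(F_g))_g)$. The same identity holds for $X_{\mathbf 1}$ and $a_{v,0}$, because the duplicates agree on invariant questions. Now use \eqref{dup} with $j=1$, $Q=X_{\mathbf 1}(D_t^{J\setminus v})$ and $S=X_{\mathbf 1}(D_s^{J\setminus v})$. After the passage to ultrapowers it gives
\[
X_{\mathbf 1}(D_{t+1}^J)\perp_{X_{\mathbf 1}(D_t^J\vee I(D)^\circ)}\big(W_t\vee a_{v,0}(P^*)\big).
\]
For $v\notin J$ this is immediate. It is the analogue of \eqref{ruleL}. As for $\cL$, it follows by induction that $\widehat\cL$ is causal and satisfies the analogue of \eqref{rule0}.

Take $J=V$. These relations say that $\cL_{t+1}$ arises from $\cL_t$ by two gluings. First $(\cL_t^{V\setminus v})^*$ is glued along $(\cL_s^{V\setminus v})^*\vee\cL_t^{V\setminus v}$. Then $D_{t+1}$ is glued along $D_t\vee I(D)^\circ$. The algebra $\widehat\cL_{t+1}$ arises from $\widehat\cL_t$ by the same gluings with the same identifications, and both families start from $D_0$. By induction there is an isomorphism $\cL_\ell\to\widehat\cL_\ell$ that carries $\lambda$ to $X_{\mathbf 1}$ and $a_v$ to $a_{v,0}$. Identifying the two algebras and taking $W=W_\ell$ gives (1) and (2).

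For $\cR$ the proof is the same, with \eqref{ruleR} in place of \eqref{ruleL}.
\end{proof}

\subsection{Proof of Proposition \ref{split}}\

It remains to combine the two cubes.

\begin{lemma}\label{LR}
For all $t$ and $J$ one has $\cL_t^J\perp_{\cB_t^J}\cR_t^J$.
\end{lemma}

\begin{proof}
The case $t=-1$ is trivial. Let $t=0$, and apply Lemmas \ref{transport} and \ref{compact}(2) with $S=O^J$. At the first turn of $c$ they give $\rho(\tD_0^J)\perp_{\tau\vee I(\tD_0^J)}D_0^J$, since the enrichment that follows is glued along $D$. At the next turn of $b$, together with \eqref{turn}, they give $\lambda(D_0^J)\perp_{\tau\vee I(D_0^J)}\rho(\tD_0^J)$. Since $D_0^J\perp_{O^J}\tD_0^J$, the algebras $I(D_0^J)$ and $I(\tD_0^J)$ are independent over $O^J$, and $\tau$ is independent of their join. This proves the case $t=0$.

We continue by induction, proving at the same time that $\cL\vee\cR$ is causal. Up to state $0$ the latter follows from the causality of the play. Let $v\in J$. We apply Lemma \ref{ind}(2) with
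\[
(Q,S)=(\cR_t,\cR_s),\qquad(N,N_0)=(\cL_t,\cL_s),\qquad(C,C_0)=(\cB_t,\cB_s),
\]
all with superscript $J\setminus v$. Causality of $\cR$ gives $Q\perp_SR$. With the lemma for $s$, it gives $Q\perp_{C_0}N_0$. Causality of $\cL\vee\cR$ and the lemma for $t$ give
\[
\E(N\mid Q\vee R)=\E(N\mid Q\vee N_0)\subseteq C\vee N_0.
\]
We conclude that
\begin{equation}\label{rule1}
\cR^\circ\perp_{\cR_t^J\vee\cB^\circ}(Z_t\vee\cL^\circ).
\end{equation}
This is trivial if $v\notin J$.

Now adjoin $\cL^\circ$, $\cR^\circ$, $\lambda(D_{t+1}^J)$ and $\rho(\tD_{t+1}^J)$ in this order. By \eqref{rule0}, $\cL_t^J\vee\cL^\circ$ is independent of $\cR_t^J$ over $\cB_t^J$, hence also over $\cB_{t+1}^J$. By \eqref{rule1}, \eqref{ruleL} and \eqref{ruleR}, each of the other three algebras is independent of $Z_t$ and of those adjoined before it, given $\cB_{t+1}^J$ and the part of its own family already present. Both assertions follow for $t+1$.
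\end{proof}

\begin{proof}[Proof of Proposition \ref{split}]
Let $E_c\in\Omega^{V\cup\{c\}}\subseteq D_\ell$ be the function $E_\Sigma$ with $c$ as the first variable. Define $E_b\in\tD_\ell$ in the same way with $b$. Write $E_{\Sigma'}=E_LE_R$, where $E_L$ collects the orderings in which $b$ precedes $c$, and $E_R$ collects the others.

Consider an ordering $(\sigma,b,\sigma')$ with $c$ in $\sigma'$. Fix the variables in $\sigma$, and let $h$ and $h'$ be the resulting sections of $\mathbf 1_\Sigma$ and $\mathbf 1_{\Sigma'}$. By the definition of the action, $h'|_{x=g}[\sigma']=T_g(h[\sigma'])$. Hence
\[
h'[b,\sigma']=\lambda(h[\sigma']).
\]
This function belongs to $\cL$ after $|V|$ cycles of rounds, and the limits in the variables of $\sigma$ can be taken during the next $|V|$ cycles. So $E_L\in\cL_\ell$. By Proposition \ref{cube}(1) and (2),
\begin{equation}\label{vertex}
\mathbf 1_{\Sigma'}[\sigma,b,\sigma']=X_n\big(\mathbf 1_\Sigma[\sigma,\sigma']\big),
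\end{equation}
where $n_v=0$ for $v$ in $\sigma$ and $n_v=1$ otherwise.

Let $\cB_c\subseteq\Omega^{V\cup\{c\}}$ be constructed like $\cB_\ell$, but starting from $\theta_c$ instead of $\tau$. By Proposition \ref{cube}(1) and (2), $X_{\mathbf 0}$ restricts to the isomorphism $\cB_c\to\cB_\ell$ that fixes $O$, sends $\theta_c$ to $\tau$ and commutes with the $a_v$. Let $\varphi\in\cB_\ell$ be the image of $\E(E_c\mid\cB_c)$. Then $\int\varphi=p(\Sigma)>0$.

Let $U\in\cB_\ell$ be an indicator function, and write $U=X_{\mathbf 0}(U')$. By \eqref{vertex} and Proposition \ref{cube}(3),
\[
\int UE_L\geqslant\int\prod_{n\in\{0,1\}^V}X_n(U'E_c)\geqslant\Big(\int U\varphi\Big)^{2^{|V|}}.
\]
Take for $U$ the indicator of $\{\E(E_L\mid\cB_\ell)=0\}$. It follows that $\E(E_L\mid\cB_\ell)>0$ almost everywhere on $\{\varphi>0\}$.

The same argument applies to $E_R\in\cR_\ell$, with $\rho$, $E_b$ and $\theta_b$. It leads to the same function $\varphi$. Indeed, Proposition \ref{unique} gives an isomorphism $\Omega^{V\cup\{c\}}\to\Omega^{V\cup\{b\}}$ that fixes $O$, commutes with the $a_v$ and sends $(\theta_c,E_c)$ to $(\theta_b,E_b)$. Finally, by Lemma \ref{LR},
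\[
p(\Sigma')=\int\E(E_L\mid\cB_\ell)\,\E(E_R\mid\cB_\ell)>0.\qedhere
\]
\end{proof}

\begin{remark}\label{limit}
Rigidity entered through Lemmas \ref{compact}(2) and \ref{inv}(iii), and Proposition \ref{split} fails for $G=\mathbb Z$. Let $\|\cdot\|$ denote the distance to the nearest integer, and let
\[
\Sigma=\{(x,z):|x|\leqslant|z|\ \text{ or }\ \|2^{-|z|}x-\tfrac12\|<\tfrac1{10}\}.
\]
Then $p(\Sigma)=1/5$. Suppose that $\Sigma'$ contains a Cartesian product of three infinite sets. Choose from them first $x_0,y_0$, then a large $z$, and then much larger $x,y$. Modulo $1$, the numbers $2^{-|z|}(x+y_0)$, $2^{-|z|}(x_0+y)$ and $2^{-|z|}(x+y)$ are all within $1/10$ of $1/2$. This is impossible, since $2^{-|z|}(x_0+y_0)$ is close to $0$. Hence $p(\Sigma')=0$. A full answer to Question \ref{Q} along these lines would therefore need a stronger induction hypothesis.
\end{remark}

\section{Proofs of Theorems \ref{B} and \ref{C}}

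We first record why the groups mentioned in the introduction are rigid. The argument is standard.

\begin{lemma}\label{examples}
An infinite amenable group $G$ is rigid if it is simple, or if it is finitely generated and no subgroup of finite index maps onto $\mathbb Z$.
\end{lemma}

\begin{proof}
By the Tits alternative \cite{Ti}, every image of $G$ in $U(n)$ is virtually solvable. In the first case the image is therefore trivial. In the second case all subgroups of finite index have finite abelianization, so the image is finite. By Jordan's theorem it has an abelian subgroup of index bounded in terms of $n$. There are finitely many subgroups of $G$ of bounded index, and their commutator subgroups have finite index. So all representations of dimension $n$ factor through one finite quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $G$ has an infinite abelian subgroup. By Hindman's theorem \cite{HS}, it contains a sequence of distinct elements whose finite products have one colour. Partition the sequence into $k$ infinite sets.

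Otherwise $G$ is a torsion group. It is not locally finite, because every infinite locally finite group has an infinite abelian subgroup \cite{HaK}. So $G$ contains an infinite finitely generated torsion group $H$. This group is amenable, and it is rigid by Lemma \ref{examples}. Some colour has positive upper density along a two-sided F{\o}lner sequence of $H$, and Theorem \ref{A} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\Delta$ be the FC-centre. Clearly (2) implies (3).

Assume (1), and let $A$ have positive upper density along a left F{\o}lner sequence $(\Phi_N)$. After a left translation we may assume that $A\cap\Delta$ does too. The sets $\Psi_N=\Phi_N\cap\Delta$ satisfy $|\Psi_N|/|\Phi_N|\to1/[G:\Delta]$ and form a left F{\o}lner sequence in $\Delta$. For $h\in\Delta$, the set $\Psi_Nh$ lies in the union of the sets $h'\Psi_N$ over the finitely many conjugates $h'$ of $h$. So $(\Psi_N)$ is two-sided, and Theorem \ref{MRR} gives (2).

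Now assume that $\Delta$ has infinite index. Let $(F_n)$ be a left F{\o}lner sequence, and let $H_n\ni e$ be finite symmetric sets increasing to $G$. Choose $g_n$ inductively so that
\begin{enumerate}
\item[(a)] $F_ng_n\cap F_jg_jH_n\Delta=\emptyset$ for $j<n$;
\item[(b)] $g_nhg_n^{-1}\notin F_n^{-1}F_n$ for $h\in H_n\setminus\Delta$.
\end{enumerate}
These conditions exclude finitely many cosets of $\Delta$ and of centralizers of elements outside $\Delta$. Finitely many cosets of subgroups of infinite index cannot cover $G$ \cite{Ne}, so the choice is possible.

The set $A=\bigcup_nF_ng_n$ has density one along the left F{\o}lner sequence $(F_ng_n)$. By (a), it meets each coset of $\Delta$ in a finite set. By (a) and (b), $A\cap Ah^{-1}$ is finite for every $h\notin\Delta$.

Suppose that $BC\subseteq A$ with $B$ and $C$ infinite. For $c,c'\in C$, the infinite set $Bc$ lies in $A\cap A(c^{-1}c')^{-1}$, so $c^{-1}c'\in\Delta$. Then for $b\in B$ the set $bC$ is an infinite subset of $A$ inside one coset of $\Delta$, a contradiction. Thus (3) fails.
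\end{proof}

\end{document}
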